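\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\smallskip}

\newcommand{\p}{\partial}

\title{Two theorems of Stafford by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof that two elements suffice to generate any left ideal
of the Weyl algebra $A_n$, and that one suffices for any finitely generated
torsion module, in particular for any holonomic module. The generator is
found by maximizing the rank of a linear map between finite-dimensional
spaces. The proof is an algorithm; for ideals it uses only Gaussian
elimination and comes with a degree bound.
\end{abstract}

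\section{Introduction}
Fix a field $k$ of characteristic $0$ and an integer $n\geq1$. The Weyl
algebra $A=A_n(k)$ is the ring of differential operators on
$k[x_1,\dots,x_n]$; it is generated by the variables $x_i$ and the partial
derivatives $\p_i$.

Stafford \cite{stafford} proved that {\bf two elements are enough to generate
any left ideal of $A$}, and that {\bf one element is enough to generate any
holonomic $A$-module}; see also Bj\"ork's book \cite{bjork}. The first
statement is by far the harder one. Its proof passes through a chain of
partial quotient rings of $A$ and removes the $2n$ variables one at a time.
Hillebrand and Schmale \cite{schmale} made that proof effective for operators
with rational coefficients, and Leykin \cite{leykin} gave algorithms for both
statements over $A$ itself. Quadrat and Robertz \cite{QR} developed the
constructive theory further.

Recently Albert, Moser and Philipp \cite{AMP} settled a conjecture of
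Stafford by showing that {\bf every finitely generated torsion $A$-module is
cyclic}. This contains both statements above. Their proof rests on Gabber's
involutivity theorem and on the geometry of characteristic varieties.

We prove all three statements, with algorithms, by one elementary argument.
Let $F_j$ be the space of operators of total degree at most $j$, with $j$
large. Among the combinations $v$ of the given generators with coefficients
in $F_j$, pick one for which $\dim F_jv$ is largest. Counting dimensions gives
a nonzero $p\in F_j$ that kills $v$. Maximality forces $p$ to send all the
other combinations into $Av$. Since $1\in F_jpF_j$, the given generators lie
in $Av$.

Each of these three steps is a known device, credited where it is proved. What
seems to be new is that together they give Stafford's theorems. The last
section compares the argument with the earlier ones.

\section{Notation Table}
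Modules and ideals are left ones, and $\dim$ is dimension over $k$. A product
involving subspaces, such as $F_jV$ or $F_jpF_j$, means the $k$-span of the
products of their elements.
\begin{eqnarray*}
A &=& k\langle x_1,\dots,x_n,\p_1,\dots,\p_n\rangle,\\
F_j &\hbox{is}& \hbox{the span of the monomials $x^\alpha\p^\beta$ with
   $|\alpha|+|\beta|\leq j$},\\
\deg p &\hbox{is}& \hbox{the least $j$ with $p\in F_j$, for $0\neq p\in A$},\\
M &\hbox{is}& \hbox{an $A$-module},\\
V,W &\hbox{are}& \hbox{finite-dimensional subspaces of $M$}.
\end{eqnarray*}
In statements about algorithms we assume that one can do arithmetic and test
equality in $k$.

\section{Preliminaries}
We take for granted only the following basic facts
\cite[Chapter 1]{bjork}. The monomials $x^\alpha\p^\beta$ are a basis of $A$,
so $\dim F_j=\binom{j+2n}{2n}$ is a polynomial of degree $2n$ in $j$. We have
$F_iF_j=F_{i+j}$, and the associated graded ring is a polynomial ring. Hence
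$A$ is a Noetherian domain in which $\deg pq=\deg p+\deg q$.

\subsection{$A$ is simple, with a degree bound}
The first lemma is the usual proof of simplicity with the degrees recorded.
Bounds of this kind underlie Bavula's filter dimension \cite{bavula}.

\begin{lemma}\label{lSimple}
If $0\neq p\in F_j$, then $1\in F_jpF_j$.
\end{lemma}
\begin{proof}
Use induction on $j$. The claim is clear if $p\in k$, which covers $j=0$.
Let $p\notin k$. The commutators $\p_ip-p\p_i$ and $px_i-x_ip$ are the formal
derivatives of $p=\sum c_{\alpha\beta}x^\alpha\p^\beta$ with respect to $x_i$
and $\p_i$. They lie in $F_{j-1}$, and one of them, say $p'$, is nonzero
because the characteristic is $0$. Therefore
$1\in F_{j-1}p'F_{j-1}\subset F_jpF_j$.
\end{proof}

\subsection{Torsion modules grow slowly}
A module is \emph{torsion} if each of its elements is killed by some nonzero
operator. It is \emph{holonomic} if it is finitely generated and
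$\dim F_jV=O(j^n)$ for every finite-dimensional subspace $V$. Holonomic
modules are torsion, since an element $m$ with zero annihilator has
$\dim F_jm=\dim F_j$. The next count is the one commonly used to verify the
Ore condition.

\begin{lemma}\label{lCount}
Let $V$ be a finite-dimensional subspace of a torsion module. Then for all
large $j$
\begin{equation}\label{eCount}
\dim F_{2j}V<\dim F_j.
\end{equation}
\end{lemma}
\begin{proof}
Let $m\in V$, and let $qm=0$ with $0\neq q\in F_d$. For $2j\geq d$ the kernel
of $F_{2j}\to F_{2j}m$ contains $F_{2j-d}\,q$, so
$$\dim F_{2j}m\leq\dim F_{2j}-\dim F_{2j-d}=O(j^{2n-1}).$$
Summing over a basis of $V$ gives $\dim F_{2j}V=O(j^{2n-1})$, whereas
$\dim F_j$ has degree $2n$ in $j$.
\end{proof}

\subsection{Raising the rank}
The last ingredient is a lemma of Flanders \cite{flanders} on spaces of
matrices, stated here for the maps $F_j\to M$, $p\mapsto pv$.

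\begin{lemma}\label{lRank}
Let $v,w\in M$ and $r=\dim F_jv$. Suppose that some $p\in F_j$ satisfies
$pv=0$ and $pw\notin F_jv$. Then $\dim F_j(v+tw)>r$ for some
$t\in\{1,\dots,r+1\}$.
\end{lemma}
\begin{proof}
Choose $p_1,\dots,p_r\in F_j$ such that the $p_iv$ are a basis of $F_jv$.
The $r+1$ vectors
$$p_1(v+tw),\ \dots,\ p_r(v+tw),\ pw$$
of the finite-dimensional space $F_jv+F_jw$ are independent for $t=0$. So some
minor of size $r+1$ of their coordinate matrix is a nonzero polynomial in $t$.
Its degree is at most $r$, hence the vectors are independent for some
$t\in\{1,\dots,r+1\}$. For this $t$ they all lie in $F_j(v+tw)$, because
$pw=t^{-1}p(v+tw)$.
\end{proof}

\section{Torsion modules are cyclic}
\begin{theorem}\label{tOne}
A finitely generated torsion $A$-module has a single generator. This applies
in particular to holonomic modules.
\end{theorem}

By Lemma \ref{lCount}, the theorem is a consequence of the following lemma.

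\begin{lemma}\label{lMain}
Let $m_0,\dots,m_s$ generate a module $M$, let $V$ be their $k$-span, and let
$j$ satisfy (\ref{eCount}). Put $W=F_jm_1+\dots+F_jm_s$. Then any
$v\in m_0+W$ for which $\dim F_jv$ is largest generates $M$.
\end{lemma}
\begin{proof}
Such a $v$ exists, since $\dim F_jv\leq\dim F_j$. We have
$F_jv\subset F_{2j}V$, so by (\ref{eCount}) there is $0\neq p\in F_j$ with
$pv=0$. Lemma \ref{lRank} and the choice of $v$ give
\begin{equation}\label{eStop}
pW\subset F_jv.
\end{equation}
By Lemma \ref{lSimple}, for $i=1,\dots,s$,
$$m_i\in F_j\,p\,F_jm_i\subset F_j\,pW\subset Av.$$
Hence $W\subset Av$, and then $m_0\in v+W\subset Av$ as well.
\end{proof}

\noindent{\bf Algorithm.} Given $m_0,\dots,m_s$, proceed as follows.
\begin{enumerate}
\item Find $j$ satisfying (\ref{eCount}), for instance by trying
$j=0,1,2,\dots$ Set $v:=m_0$.
\item Find $0\neq p\in F_j$ with $pv=0$.
\item Look for $w=x^\alpha\p^\beta m_i$, with $|\alpha|+|\beta|\leq j$ and
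$i\geq1$, such that $pw\notin F_jv$. If there is none, return $v$.
\item Take $t$ as in Lemma \ref{lRank}, set $v:=v+tw$, and go to step 2.
\end{enumerate}
The element $v$ stays in $m_0+W$, so step 2 is always possible. Step 4 raises
$\dim F_jv$, so it is executed fewer than $\dim F_j$ times. On exit
(\ref{eStop}) holds. This is the only consequence of maximality used in the
proof, so the output generates $M$.

Every step asks for the $k$-linear relations among finitely many elements of
$M$. If $M$ is presented as $A^{s+1}/N$, these are read off from normal forms
with respect to one Gr\"obner basis of $N$ \cite{KW}, computed at the start.

\medskip
\noindent{\bf Example.} Following \cite{leykin}, let $n=1$ and $M=k[x]^3$.
Take $m_0=(0,0,1)$, $m_1=(0,1,0)$, $m_2=(1,0,0)$. For $j=10$ inequality
(\ref{eCount}) reads $63<66$. The choices $p=\p$, $w=xm_1$ and then $p=\p^2$,
$w=x^2m_2$, both with $t=1$, raise $\dim F_{10}v$ from $11$ to $21$ to $30$.
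Now $v=(x^2,x,1)$ and we take $p=\p^3$. Since $m_1=(\p-x\p^2)v$ and
$m_2=\frac12\p^2v$, we have $pW=F_7m_1+F_7m_2\subset F_9v$. The algorithm
stops, with the same generator as in \cite{leykin}.

\begin{remark}\rm
In \cite{leykin} cyclicity is stated for modules $M$ of finite length over
any simple ring $R$ of infinite length. We do not use that version, but its
classical proof is worth recalling. Let $S\subset M$ be a simple submodule,
and by induction on length let $v$ generate $M$ modulo $S$. As $R$ has infinite
length, $pv=0$ for some $p\neq0$. As $R$ is simple, $pw\neq0$ for some
$w\in S$. Then $R(v+w)$ contains $pw$, hence $S$, hence $v$. Step 4 makes the
same move, but measures progress by $\dim F_jv$. That is why it needs neither
finite length nor a simple submodule.
\end{remark}

\section{Ideals have two generators}
Since $A$ is Noetherian, the next theorem covers every nonzero ideal.

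\begin{theorem}\label{tTwo}
Let $I=Aa+Ab_0+\dots+Ab_s$ with $a\neq0$. Then there exist, and one can
compute, $f_1,\dots,f_s\in A$ such that
$$I=Aa+A(b_0+f_1b_1+\dots+f_sb_s).$$
\end{theorem}
\begin{proof}
Let $a,b_0,\dots,b_s\in F_d$ with $d\geq1$. Put $M=I/Aa$, let $m_i$ be the
class of $b_i$, and let $V$ be the span of the $m_i$. Then $F_{2j}V$ lies in
the image of the map $F_{2j+d}\to A/Aa$, whose kernel contains $F_{2j}a$. Hence
\begin{equation}\label{eIdeal}
\dim F_{2j}V\leq\dim F_{2j+d}-\dim F_{2j}=O(j^{2n-1}),
\end{equation}
and (\ref{eCount}) holds for large $j$. Lemma \ref{lMain} gives a generator
$m_0+\sum f_im_i$ of $M$ with $f_i\in F_j$, and the algorithm finds one.
\end{proof}

This completes the proof of both theorems of Stafford. Ideals of
$k(x_1,\dots,x_n)\langle\p_1,\dots,\p_n\rangle$ have two generators as well:
by clearing denominators, such an ideal is generated by its intersection
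with $A$. We add two refinements.

\subsection{Degrees and cost}
\begin{proposition}\label{pBound}
If $a,b_0,\dots,b_s\in F_d$ with $d\geq1$, then in Theorem \ref{tTwo} one can
take $f_i\in F_j$ with $j=9^nnd$. For fixed $n$, the $f_i$ can be found by
Gaussian elimination, with a number of operations in $k$ that is polynomial
in $d$ and $s$.
\end{proposition}
\begin{proof}
The number of monomials of degree exactly $i$ is
$h(i)=\prod_{l=1}^{2n-1}\frac{i+l}{l}$. Since $d\leq j$,
$$\dim F_{2j+d}-\dim F_{2j}\leq d\,h(3j)\leq 3^{2n-1}d\,h(j)
<\frac{j+2n}{2n}\,h(j)=\dim F_j.$$
By (\ref{eIdeal}), this $j$ satisfies (\ref{eCount}). The algorithm then works
inside the image of $F_{2j+d}$ in $A/Aa$. Because degrees add, this image is
$F_{2j+d}/F_{2j+d-\deg a}\,a$, so no Gr\"obner basis is needed. There are at
most $\dim F_j$ rounds. Each consists of one kernel computation and
$O((s+1)\dim F_j)$ rank computations, on matrices of size
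$O(\dim F_{2j+d})$. For fixed $n$ these dimensions are polynomial in $d$.
\end{proof}

\subsection{Prescribed multipliers}
Stafford's Theorem 3.1 in \cite{stafford} is more precise than the statement
about two generators. For left ideals it says that, given $a,b,c$ and nonzero
$g_1,g_2$ in $A$, there are $f_1,f_2$ with
\begin{equation}\label{eStafford}
Aa+Ab+Ac=A(a+g_1f_1c)+A(b+g_2f_2c).
\end{equation}
To obtain it we only have to change the space $W$.

\begin{proposition}\label{pMult}
Let $a,b,c,g\in A$ with $a\neq0$ and $g\neq0$. Then
$Aa+Ab+Ac=Aa+A(b+gfc)$ for some $f\in A$.
\end{proposition}
\begin{proof}
Let $a,b,c,g\in F_e$ with $e\geq1$, and denote classes in $A/Aa$ by bars. The
image $V$ of $F_{3e}$ in $A/Aa$ obeys (\ref{eIdeal}) with $d=3e$, so we may fix
$j$ satisfying (\ref{eCount}). Put $W=gF_{j+e}\bar c\subset F_jV$, and choose
$v\in\bar b+W$ with $\dim F_jv$ largest. By (\ref{eCount}) there is
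$0\neq p\in F_j$ with $pv=0$, and $pW\subset F_jv$ by Lemma \ref{lRank}. Since
$0\neq pg\in F_{j+e}$, Lemma \ref{lSimple} gives
$$\bar c\in F_{j+e}\,pg\,F_{j+e}\bar c=F_{j+e}\,pW\subset Av.$$
Hence $W\subset Av$ and $\bar b\in Av$.
\end{proof}

For $a\neq0$ this is (\ref{eStafford}) with $f_1=0$. If $a=0$ and $c\neq0$,
take $f_1=1$ and apply the proposition with $g_1c$ in place of $a$. The case
$c=0$ is trivial. Finally, the choice $b=0$, $c=1$, $g=a$ gives $A=Aa+Aaf$.
This is the left-handed form of \cite[Conjecture 3.8]{stafford}, which was
first proved in \cite{AMP}.

\section{Conclusion}
Passing from $I$ to $I/Aa$ is how the case $n=1$ is treated in \cite{leykin}.
For $n>1$ that module need not have finite length. The proofs in
\cite{stafford,bjork,leykin} restore finite length by localizing. They then
need lemmas on differential operators over skew fields, an elimination of the
$\p_i$, and a second elimination, over other rings, of the $x_i$.
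Lemma \ref{lMain} replaces all of this: it makes the reduction used for $n=1$
work for every $n$, with no localization and no induction on the variables.

Compared with \cite{AMP}, we avoid characteristic varieties and Gabber's
theorem. On the other hand, that paper finds an explicit $f$ with $A=Aa+Aaf$,
namely a linear form raised to the power $\deg a$. Our argument does not give
such a formula.

The closest antecedents of the method concern finite-dimensional modules.
Chistov, Ivanyos and Karpinski \cite{CIK}, and Ivanyos, Karpinski and Saxena
\cite{IKS}, find generators of such modules by raising the rank of
$p\mapsto pv$ step by step. The analogue of (\ref{eStop}) for an algebra of
matrices appears in Luo, Song and Zeng \cite[Lemma 2.2]{LSZ}. The idea carries
over to $A$ because one finite-dimensional space $F_j$ is large enough to
contain both an annihilator $p$ of $v$ and the multipliers that recover $1$
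from $p$.

We have not implemented the algorithm. The matrices in
Proposition \ref{pBound} are very large even for small $n$, and we make no
claim that the method is faster in practice than those of \cite{leykin,QR}.

\end{document}
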